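\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\NN{{\mathcal N}}
\newcommand{\al}{\alpha}

\title{A short proof of the slope criterion for the 2D Muskat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Constantin, Gancedo, Shvydkoy and Vicol proved that a solution of the 2D Muskat equation cannot lose regularity while its slope is bounded and uniformly continuous. We give a short proof of their theorem, based on two identities for the slopes of chords. The first reduces the evolution of the curvature at its maximum to two explicit terms, and yields a curvature bound with numerical constants. The second yields the energy estimate in all Sobolev spaces at once.
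\end{abstract}

\subjclass[2020]{76S05, 35Q35}
\keywords{Muskat problem, regularity criterion, maximum principle}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the Cauchy problem, with datum $f(\cdot,0)=f_0$, for the equation
\begin{equation}\label{eq:muskat}
\partial_t f=\NN(f),\qquad
\NN(f)(x)=\int_\RR\frac{\al\,\delta_\al f'(x)}{\al^2+(\delta_\al f(x))^2}\,d\al .
\end{equation}
Here $x\in\RR$, a prime stands for $\partial_x$, and $\delta_\al g(x)=g(x)-g(x-\al)$. Integrals over $\RR$ are principal values at infinity.

\subsection{Physical background}
In Muskat's model \cite{Mus34}, two incompressible fluids fill a planar porous medium and move under gravity according to Darcy's law. Suppose that their viscosities agree and that the heavier fluid occupies the region below the graph of $f(\cdot,t)$. In suitable units the graph then evolves by \eqref{eq:muskat}; see \cite{CG07}.

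\subsection{Earlier work}
C\'ordoba and Gancedo \cite{CG07} solved \eqref{eq:muskat} locally in time in $H^k$, $k\ge3$. The slope of such a solution may become infinite in finite time \cite{CCFGL12}. Constantin, Gancedo, Shvydkoy and Vicol \cite{CGSV17} showed that no singularity occurs while the slope is bounded and has a fixed modulus of continuity. Their proof starts from a transport-diffusion equation for $|f''|^2$ with four error terms. These are split into near and far parts and absorbed by means of nonlinear lower bounds of the type introduced in \cite{CV12}. An $H^3$ estimate is then obtained term by term, and an earlier paper is invoked for $k>3$.

The criterion is an ingredient of Cameron's global existence theorem \cite{Cam19}. Much of the later work treats rough data: in $H^s$ with $s>3/2$ \cite{Mat19,AL20}, in $C^1$ \cite{CNX22}, and in critical Besov spaces \cite{AMW26}. Xu, Cameron, Chen, Hu and Nguyen \cite{XCCHN24} obtain curvature bounds from a condition on the slope at one fixed scale, by propagating a two-point modulus of continuity. These papers address harder existence questions, and we have not found in them, or elsewhere, a short proof of the criterion.

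\subsection{Main result}
Given $f_0\in H^k$, let $f\in C([0,T_*);H^k)$ be the maximal solution of \eqref{eq:muskat}; see Proposition~\ref{prop:local}. The following is \cite[Theorem 1.2]{CGSV17}, with the constant in (i) made explicit. The index $k$ need not be an integer.

\begin{theorem}[\bf The slope criterion]\label{thm:main}
Let $k\ge3$, $f_0\in H^k(\RR)$ and $0<T<\infty$. Suppose that, at all times $t\le T$ with $t<T_*$,
\begin{equation}\label{eq:hyp}
|f'(x,t)|\le B,\qquad |\delta_\al f'(x,t)|\le\rho(|\al|)\qquad\text{for all }x,\al\in\RR,
\end{equation}
where $\rho$ is non-decreasing and $\rho(0+)=0$. Choose $r>0$ with $\rho(r)\le 1/3$. Then $T_*>T$, and
\begin{itemize}
\item[(i)] $\displaystyle\sup_{t\in[0,T]}\|f''(t)\|_{L^\infty}\le\max\Big\{\|f_0''\|_{L^\infty},\ \frac{10(1+B^2)^2}{r}\Big\}$;
\item[(ii)] $f\in C([0,T];H^k)\cap L^2(0,T;H^{k+\frac12})$.
\end{itemize}
\end{theorem}

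The modulus $\rho$ enters only through the inequality $|\delta_\al f'|\le1/3$ for $|\al|\le r$, in which the threshold does not depend on $B$.

The proof treats the slope of the chord over $[y,x]$ as a function of $x$ and $y$. For (i) we differentiate the equation twice with $y$ fixed, rather than $\al=x-y$. Then no difference of $f''$ appears. At a maximum of $f''$ the integrand has just two terms, displayed in \eqref{eq:key}, and near the diagonal the first has a sign and dominates the second. For (ii) we write the top order term as a negative square plus a divergence in the $(x,y)$ plane; see \eqref{eq:div}. The remainder is a single commutator. We need no transport velocity, no estimate of a singular integral with variable coefficients, and no differentiation of a supremum.

Several ingredients are borrowed. The arctangent form of the equation can be found in \cite{CCGS13}. Differentiating \emph{once} with $y$ fixed is how the slope is studied in \cite{CG09,Cam19,XCCHN24}. The principle that small oscillation of $f'$ forces large dissipation at a maximum of $f''$ comes from \cite{CV12,CGSV17}. Applying a commutator estimate for each $\al$, and then the Cauchy--Schwarz inequality in $\al$, follows Alazard and Lazar \cite{AL20}. What we add is the use of \eqref{eq:key} and \eqref{eq:div}. Apart from basic facts about Sobolev spaces, the only results quoted without proof are the calculus inequalities \eqref{eq:KP}.

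\section{Preliminaries}\label{sec:prelim}

Let $A=\arctan$ and $\Delta_\al g=\delta_\al g/\al$, so that the integrand in \eqref{eq:muskat} is $A'(\Delta_\al f)\,\Delta_\al f'$. From $A'(z)=1/(1+z^2)$ we get
\begin{equation}\label{eq:A}
0<A'\le1,\qquad |A''|\le A',\qquad |A'''|\le2A'.
\end{equation}
Except in Section~\ref{sec:localsol}, the function $f$ in Sections~\ref{sec:prelim}--\ref{sec:sobolev} is a fixed element of $H^\infty=\bigcap_sH^s$ with
\[
|f'|\le B,\qquad |f''|\le M,\qquad\text{and we set}\quad\lambda=\frac1{1+B^2}.
\]

\subsection{The slope of a chord}
With $\al=x-y$, put
\[
q(x,y)=\frac{f(x)-f(y)}{x-y}=\int_0^1f'(y+\sigma\al)\,d\sigma .
\]
This function is smooth and symmetric, $|q|\le B$, and $q_x+q_y=\Delta_\al f'(x)$. Differentiating $\al q=f(x)-f(y)$ in $x$ gives
\begin{equation}\label{eq:rec}
\al q_x=f'(x)-q,\qquad \al q_{xx}=f''(x)-2q_x,\qquad \al q_{xxx}=f'''(x)-3q_{xx}.
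\end{equation}
By the first of these relations and the formula $q_x=\int_0^1\sigma f''(y+\sigma\al)\,d\sigma$,
\begin{equation}\label{eq:w}
|q_x|,\ |q_y|\le w(\al):=\min\Big\{\frac M2,\frac{2B}{|\al|}\Big\},\qquad \|w\|_{L^2}=2\sqrt{BM}.
\end{equation}

\subsection{The equation for $f''$}
Let $\theta=A(q)$ be the angle of the chord. The integrand in \eqref{eq:muskat} equals $\theta_x+\theta_y$, and $\theta\to0$ as $|y|\to\infty$. Hence $\NN(f)(x)=\int_\RR\theta_x\,dy$. Since $f$ is bounded, $q=O(1/|\al|)$, and \eqref{eq:rec} gives $\partial_x^j\theta=f^{(j)}(x)/\al+O(\al^{-2})$ for $j=1,2,3$. The integrals $\int_{-L}^L\partial_x^j\theta\,dy$ therefore converge locally uniformly in $x$ as $L\to\infty$, and we may differentiate twice:
\begin{equation}\label{eq:second}
\NN(f)''(x)=\int_\RR\theta_{xxx}\,dy,\qquad
\theta_{xxx}=A'(q)\,q_{xxx}+3A''(q)\,q_xq_{xx}+A'''(q)\,q_x^3 .
\end{equation}

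\subsection{Calculus inequalities}
Write $J^s=(1-\partial_x^2)^{s/2}$ and $\|g\|_{H^s}=\|J^sg\|_{L^2}$. Let $s>0$, let $g,h\in H^\infty$, and let $F$ be smooth with $F(0)=0$. The commutator and composition estimates (\cite[Lemma X1]{KP88} and \cite[Theorem 2.87]{BCD11}) state that
\begin{equation}\label{eq:KP}
\begin{aligned}
\|J^s(gh)-gJ^sh\|_{L^2}&\le C(s)\big(\|g'\|_{L^\infty}\|h\|_{H^{s-1}}+\|g\|_{H^s}\|h\|_{L^\infty}\big),\\
\|F(g)\|_{H^s}&\le C(s,F,\|g\|_{L^\infty})\,\|g\|_{H^s}.
\end{aligned}
\end{equation}
For integer $s$ one can work with $\partial_x^s$ instead, and these reduce to the Leibniz rule and the Gagliardo--Nirenberg inequality. Taking $g=A'(\phi)-1$ and $h=\phi'$, we obtain, for $\phi\in H^\infty$ with $|\phi|\le B$,
\begin{equation}\label{eq:comm}
\big\|J^s\big(A'(\phi)\phi'\big)-A'(\phi)J^s\phi'\big\|_{L^2}\le C(s,B)\,\|\phi'\|_{L^\infty}\|J^s\phi\|_{L^2}.
\end{equation}

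\subsection{Local solutions}\label{sec:localsol}
The linear part of $\NN$ is $-\pi|\partial_x|$, so that
\[
\NN(f)=-\pi|\partial_x|f+\partial_x\int_\RR\big(A(\Delta_\al f)-\Delta_\al f\big)\,d\al .
\]
Let $s\ge0$. We have $\|\Delta_\al f\|_{H^{s+1}}\le C\|f\|_{H^{s+2}}/(1+|\al|)$, the space $H^{s+1}$ is an algebra, and $A(z)-z$ vanishes to second order at $0$. It follows that $\NN\colon H^{s+2}\to H^s$ is Lipschitz on bounded sets, and that the integrals over $|\al|<L$ in \eqref{eq:muskat} converge to $\NN(f)$ in $H^s$.

\begin{proposition}\label{prop:local}
Let $k\ge3$ and $\|f_0\|_{H^k}\le K$. For some $\tau=\tau(k,K)>0$, equation \eqref{eq:muskat} has a unique solution $f\in C([0,\tau];H^k)$ with datum $f_0$. It belongs to $C^1((0,\tau];H^s)$ for every $s$.
\end{proposition}

Thus the maximal solution is smooth for $0<t<T_*$, and its $H^k$ norm is unbounded if $T_*<\infty$. This is the standard local theory (see \cite{CG07,Mat19}). To show that nothing is hidden in it, we rederive it from our estimates in Appendix~\ref{app}.

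\section{A bound at the maximum of the second derivative}

\begin{lemma}\label{lem:max}
Assume that $|\delta_\al f'|\le1/3$ for $|\al|\le r$, and that $f''(x)=M=\|f''\|_{L^\infty}>0$ at some point $x$. Then
\[
\NN(f)''(x)\le-2\lambda M^2+\frac{20M}{\lambda r}.
\]
\end{lemma}

\begin{proof}
Since $f'''(x)=0$, the relations \eqref{eq:rec} give $q_{xx}=(M-2q_x)/\al$ and $q_{xxx}=-3(M-2q_x)/\al^2$. Substituting in \eqref{eq:second}, we find
\begin{equation}\label{eq:key}
\theta_{xxx}=-3\big(A'(q)-\al q_xA''(q)\big)\,\frac{M-2q_x}{\al^2}+A'''(q)\,q_x^3 .
\end{equation}
Note that $0\le M-2q_x\le2M$ by \eqref{eq:w}.

{\bf Short chords.} Let $|\al|\le r$. As $q$ is an average of $f'$ between $y$ and $x$, we have $|\al q_x|=|f'(x)-q|\le1/3$. This has three consequences. First, $A'(q)-\al q_xA''(q)\ge\frac23A'(q)$ by \eqref{eq:A}. Second,
\[
2|q_x|\le\mu(\al):=\min\Big\{M,\frac2{3|\al|}\Big\}.
\]
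Third, $q$ varies by at most $2/3<\log2$ on this range, while $|(\log A')'|\le1$. So the minimum $a_0\in[\lambda,1]$ of $A'(q)$ over $|\al|\le r$ satisfies $a_0\le A'(q)\le2a_0$ there. Inserting these bounds and $|A'''|\le2A'$ in \eqref{eq:key} yields
\[
\theta_{xxx}\le a_0\,G(\al),\qquad G(\al)=-2\,\frac{M-\mu}{\al^2}+\frac{\mu^3}2 .
\]
Direct integration gives $\int_\RR(M-\mu)\al^{-2}d\al=\frac32M^2$ and $\int_\RR\mu^3d\al=2M^2$, so $\int_\RR G\,d\al=-2M^2$. Since $G\ge-2M/\al^2$, we conclude that
\begin{equation}\label{eq:short}
\int_{|\al|\le r}\theta_{xxx}\,dy\le a_0\Big(-2M^2+\frac{4M}r\Big)\le-2\lambda M^2+\frac{4M}r .
\end{equation}

{\bf Long chords.} For $|\al|>r$, discard the non-positive term $-3A'(q)(M-2q_x)/\al^2$ in \eqref{eq:key}. By \eqref{eq:A} and the bounds $|\al q_x|\le2B$, $|q_x|\le M/2$, what remains is at most $(12B+4B^2)M/\al^2$. Thus
\begin{equation}\label{eq:long}
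\int_{|\al|>r}\theta_{xxx}\,dy\le(24B+8B^2)\frac Mr .
\end{equation}
Add \eqref{eq:short} and \eqref{eq:long}, and use $4+24B+8B^2\le20(1+B^2)$.
\end{proof}

\section{Bounds in Sobolev spaces}\label{sec:sobolev}

For $u\in H^\infty$ we introduce the quadratic form
\[
I_f[u]=\lim_{L\to\infty}\int_{|\al|<L}\int_\RR A'(\Delta_\al f)\,(\Delta_\al u')\,u\,dx\,d\al
\]
and the chord slope $U(x,y)=(u(x)-u(y))/(x-y)$. By Plancherel's theorem,
\begin{equation}\label{eq:U}
\|U\|^2:=\iint_{\RR^2}U^2\,dx\,dy=\int_\RR\|\Delta_\al u\|_{L^2}^2\,d\al=2\pi\|u\|_{\dot H^{1/2}}^2 .
\end{equation}

\begin{lemma}\label{lem:form}
For all $u\in H^\infty$, we have $I_f[u]\le-\frac\lambda2\|U\|^2+4\sqrt{BM}\,\|u\|_{L^2}\|U\|$.
\end{lemma}

\begin{lemma}\label{lem:energy}
For all $s>0$, we have $\langle\NN(f),f\rangle_{H^s}+\frac\lambda4\|f\|_{H^{s+1/2}}^2\le C(s,B)(1+M)\|f\|_{H^s}^2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:form}]
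In the variables $(x,y)$ the integrand is $a\,u(x)(U_x+U_y)$, where $a=A'(q)$. We have $\lambda\le a\le1$, and $|a_x|,|a_y|\le w(x-y)$ by \eqref{eq:A} and \eqref{eq:w}. Let $\bar u=(u(x)+u(y))/2$. From $u'(x)=U+(x-y)U_x$ we get $(\bar uU)_x=\frac12U^2+u(x)U_x$, and therefore
\begin{equation}\label{eq:div}
u(x)(U_x+U_y)=-\tfrac12U^2+(\bar uU)_x+(u(x)U)_y .
\end{equation}
Multiply by $a$ and integrate by parts over the strip $|x-y|<L$. The boundary terms are $O(\|u\|_{L^2}^2/L)$, so
\[
I_f[u]=-\frac12\iint aU^2\,dx\,dy-\iint\big(a_x\bar u+a_yu(x)\big)U\,dx\,dy .
\]
By the Cauchy--Schwarz inequality, the last integral is at most $2\|w\|_{L^2}\|u\|_{L^2}\|U\|$ in absolute value.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Let $u=J^sf$, and apply \eqref{eq:comm} to $\phi=\Delta_\al f$ for each $\al$. Here $|\phi|\le B$, $|\phi'|\le2w(\al)$ and $J^s\phi=\Delta_\al u$. Pairing with $u$ and integrating in $\al$, we obtain
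\begin{align*}
\langle\NN(f),f\rangle_{H^s}
&\le I_f[u]+C\|u\|_{L^2}\int_\RR w(\al)\|\Delta_\al u\|_{L^2}\,d\al\\
&\le-\frac\lambda2\|U\|^2+C\sqrt M\,\|u\|_{L^2}\|U\|
\le-\frac\lambda4\|U\|^2+CM\|u\|_{L^2}^2 ,
\end{align*}
with constants depending only on $s$ and $B$. Finally, $\|f\|_{H^{s+1/2}}^2\le\|u\|_{L^2}^2+\|U\|^2$ by \eqref{eq:U}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}, part (i), the curvature bound}

Let $0<t_0<t_1<T_*$ with $t_1\le T$. On $\RR\times[t_0,t_1]$ the function $f''$ is $C^1$ and tends to zero uniformly as $|x|\to\infty$. Hence $|f''|$ attains its maximum $M$ at some point $(x,t)$. Since $-f$ is also a solution, we may assume that $f''(x,t)=M$. If $t>t_0$ and $M>0$, then Lemma~\ref{lem:max} gives
\[
0\le\partial_tf''(x,t)\le-2\lambda M^2+\frac{20M}{\lambda r},
\]
that is, $M\le10/(\lambda^2r)$. In every case $M\le\max\{\|f''(t_0)\|_{L^\infty},10/(\lambda^2r)\}$. Let $t_0\to0$, using the continuity of $f$ in $H^3\subset W^{2,\infty}$. We find that
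\begin{equation}\label{eq:curv}
\|f''(t)\|_{L^\infty}\le M_0:=\max\Big\{\|f_0''\|_{L^\infty},\frac{10(1+B^2)^2}r\Big\}
\qquad\text{for }t\le T,\ t<T_* .
\end{equation}
This is (i), once we know that $T_*>T$.

\section{Proof of Theorem~\ref{thm:main}, part (ii), continuation}

For $0<t\le T$ with $t<T_*$, Lemma~\ref{lem:energy} and \eqref{eq:curv} give
\[
\frac d{dt}\|f\|_{H^k}^2+\frac\lambda2\|f\|_{H^{k+1/2}}^2\le C(1+M_0)\|f\|_{H^k}^2,\qquad C=C(k,B).
\]
Apply Gr\"onwall's inequality on $[t_0,t]$ and let $t_0\to0$:
\[
\|f(t)\|_{H^k}^2+\frac\lambda2\int_0^t\|f(t')\|_{H^{k+1/2}}^2\,dt'\le e^{C(1+M_0)T}\|f_0\|_{H^k}^2 .
\]
If $T_*\le T$, the $H^k$ norm would be bounded on $[0,T_*)$, which Proposition~\ref{prop:local} rules out. So $T_*>T$. In particular $f\in C([0,T];H^k)$, and the last inequality with $t=T$ gives $f\in L^2(0,T;H^{k+1/2})$. The theorem is proved. \qed

\appendix

\section{The local theory}\label{app}

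We prove Proposition~\ref{prop:local} by the usual Friedrichs scheme, using only Sections~\ref{sec:prelim} and~\ref{sec:sobolev}.

{\bf Uniqueness.} Let $f,g\in H^\infty$ obey the same bounds $B$ and $M$, and put $u=f-g$. The integrands of $\NN(f)$ and $\NN(g)$ differ by $A'(\Delta_\al f)\Delta_\al u'$ plus a term of size at most $2w(\al)|\Delta_\al u|$. As in the proof of Lemma~\ref{lem:energy}, this gives
\begin{equation}\label{eq:stab}
\langle\NN(f)-\NN(g),f-g\rangle_{L^2}\le C(B)M\|f-g\|_{L^2}^2 .
\end{equation}
By mollification \eqref{eq:stab} holds for $f,g\in H^3$, and uniqueness follows from Gr\"onwall's inequality.

{\bf Uniform bounds.} Let $P_n$ be the Fourier projection onto $|\xi|\le n$. Solve the ordinary differential equation $\partial_tf_n=P_n\NN(f_n)$, $f_n(0)=P_nf_0$, in $P_nL^2\subset H^\infty$. Lemma~\ref{lem:energy} applies to $f_n$, because $P_nf_n=f_n$. While $\|f_n\|_{H^k}\le2K$, both $B$ and $M$ may be taken of size $CK$. So the case $s=k$ of the lemma provides $\tau=\tau(k,K)>0$ and $C=C(k,K)$ such that $f_n$ exists on $[0,\tau]$ and
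\begin{equation}\label{eq:unif}
\|f_n(t)\|_{H^k}\le e^{Ct}\|f_0\|_{H^k}\le2K .
\end{equation}
For any $s>0$, let $X=\|f_n\|_{H^s}^2$. Interpolation with the $L^2$ bound gives $\|f_n\|_{H^{s+1/2}}^2\ge cX^{1+1/(2s)}$, so the lemma yields $X'\le CX-cX^{1+1/(2s)}$. Hence $X(t)\le C(s,k,K)\,t^{-2s}$ on $(0,\tau]$, uniformly in $n$.

{\bf Convergence.} For $m>n$ and $u=f_n-f_m$, the bounds \eqref{eq:stab} and \eqref{eq:unif} give
\[
\frac12\frac d{dt}\|u\|_{L^2}^2=\langle\NN(f_n)-\NN(f_m),u\rangle_{L^2}-\langle\NN(f_n),(1-P_n)u\rangle_{L^2}\le C\|u\|_{L^2}^2+Cn^{-3}.
\]
Thus $f_n$ converges in $C([0,\tau];L^2)$ to some $f$. By interpolation it converges in $C([0,\tau];H^2)$, and in $C([t_0,\tau];H^s)$ for all $s$ and all $t_0>0$. Since $\NN\colon H^{s+2}\to H^s$ is continuous, $f$ solves \eqref{eq:muskat} and lies in $C^1((0,\tau];H^s)$. As $t\to0$, we have $f(t)\to f_0$ in $L^2$, and $\limsup\|f(t)\|_{H^k}\le\|f_0\|_{H^k}$ by \eqref{eq:unif}. Therefore $f(t)\to f_0$ in $H^k$. \qed

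\end{document}
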